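# Time asymmetry of wave-particle correlations at Jaynes-Cummings resonances of every multiphoton order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the wave-particle correlation function of the driven, damped Jaynes-Cummings (JC) oscillator at its $N$-photon resonance, for every $N\ge2$. The result holds in the strong-coupling limit at any fixed saturation, scaled detuning and ratio of loss rates. The correlation vanishes in the usual minimal models. We obtain it to first order in the ratio $\varepsilon/g$ of drive to coupling, and prove that the error is of second order for the untruncated master equation. It is time-asymmetric at every local-oscillator phase, because a quantum beat at $2\sqrt N g$ precedes the trigger photon and does not follow it. Without spontaneous emission, the slow part of the conditional field steps by $(\varepsilon/g)\sqrt N/(N-1)$ at the trigger, whatever the saturation or detuning. We also give the waiting-time distribution for all $N$, and show that squeezing of order unity can occur only for $N=2$.

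## I. Introduction

Onsager deduced in 1931 that microscopic reversibility constrains the order in which equilibrium fluctuations occur [1]. A driven light source escapes this constraint. Conditional homodyne detection [2] can display the difference, since it records the field amplitude both before and after a photon count. Denisov, Castro-Beltran and Carmichael showed that the two halves of such a record need not mirror each other in cavity QED [3]. Koch *et al.* later observed different oscillation frequencies on the two sides of a three-photon correlation [4].

The multiphoton resonances of the JC oscillator are a natural setting for this question, because photons are absorbed together and emitted one at a time. Analytical treatments of their correlations have used a four-state model for two photons [5] and its three-photon counterpart [6]. With the former, Mavrogordatos obtained a waiting-time distribution and a spectrum of squeezing [7]. The wave-particle correlation is identically zero in that model, so its asymmetry was found numerically, with preliminary evidence at higher orders.

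Later work derived an asymmetric cross-correlation between forward and sideways intensities for $N=2$ [8], and a symmetric wave-particle correlation for $N=1$ [9]. In both papers the multiphoton wave-particle correlation remains a numerical result.

Here we calculate it for all $N\ge2$. The ingredient missing from the minimal models is the dressing of the *field operator* by the drive. State-dependent forced amplitudes are known from the work of Dykman and Fistul on the anharmonic oscillator [10], and Peano and Thorwart used quasienergy states to explain the mean JC response [11]. We apply this idea to the two-time correlation and control the error.

Section II states the reduction of the master equation (ME). Sections III and IV treat the particle and wave aspects separately, and Sec. V combines them to give the main results. The appendices contain the derivations and the error estimate.

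## II. The source master equation: a cascade and its dressed field

In the frame of the drive, with $\hbar=1$,

$$
\begin{aligned}
\dot\rho&=\mathcal L\rho=-i[H,\rho]+2\kappa\mathcal D[a]\rho+\gamma\mathcal D[\sigma]\rho,\\
H&=-\Delta(a^\dagger a+\sigma^\dagger\sigma)+g(a^\dagger\sigma+a\sigma^\dagger)+\varepsilon(a+a^\dagger).
\end{aligned}\tag{1}
$$

Here $\sigma$ lowers the atom and $\mathcal D[X]\rho=X\rho X^\dagger-\frac12\{X^\dagger X,\rho\}$. We put $\eta=\varepsilon/g$ and $u=-\Delta/g$, and work near $u_0=1/\sqrt N$. The resonance at the opposite detuning follows by complex conjugation and $a\to-a$.

A displacement $a\to b$ transfers the drive to the atom (Appendix A). We label the JC states by the signed root $x=\pm\sqrt n$ of their excitation number, or *level*, $n$:

$$|x\rangle=\big(|n,-\rangle+\operatorname{sgn}(x)|n-1,+\rangle\big)/\sqrt2 .$$

The ground state $|0\rangle$ is resonant with $|T\rangle\equiv|{-\sqrt N}\rangle$. For $y^2=x^2-1\ge1$ we have $b_{yx}=|x+y|/2$ and $\sigma_{yx}=\operatorname{sgn}(x)/2$. At the bottom of the ladder, $b_{0,\pm1}=1/\sqrt2$ and $\sigma_{0,\pm1}=\pm1/\sqrt2$.

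Eliminating the nonresonant action of the drive gives

$$
H_N=\sum_xE_x|x\rangle\langle x|+\Omega\big(|0\rangle\langle T|+|T\rangle\langle0|\big),\qquad
\Omega=g\eta^N\sqrt{\frac N2}\left(\frac{N^N}{N!}\right)^{3/2}.\tag{2}
$$

The energies $E_x=g(u_0x^2+x)+O(g\eta^2)$ are defined to the required order in Appendix A. We set $E_0=0$ and $E_T=\delta$, which corresponds to

$$
\Delta=-\frac g{\sqrt N}-\frac{\sqrt N}{N-1}\frac{\varepsilon^2}g-\frac\delta N+O(g\eta^4).\tag{3}
$$

All estimates refer to the limit

$$
\eta\to0\quad\text{at fixed }\ N\ge2,\quad\Omega/\kappa>0,\quad\delta/\kappa,\quad\gamma/\kappa\ge0.\tag{4}
$$

Thus $g/\kappa\propto\eta^{-N}$ diverges while the saturation of the resonance stays arbitrary.

Level $n\ge1$ decays at the rate $\Gamma_n=(2n-1)\kappa+\gamma/2$. Let $\hat\Gamma$ be the diagonal operator with these values and $\Gamma_0=0$. The cascade generator is

$$
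\mathcal L_NX=-i[H_N,X]-\tfrac12\{\hat\Gamma,X\}+\sum_{x,y}(2\kappa b_{yx}^2+\gamma\sigma_{yx}^2)X_{xx}|y\rangle\langle y|.\tag{5}
$$

We call the populations and the $0$–$T$ coherences *slow*. Their evolution under $\Phi_\tau=e^{\mathcal L_N\tau}$ is solved in Appendix C. On all other elements $\Phi_\tau X=VXV^\dagger$, with $V=e^{-(iH_N+\hat\Gamma/2)\tau}$. The operator $V$ is diagonal except on $\{|0\rangle,|T\rangle\}$, where

$$
V=e^{-\zeta\tau/2}\left[\cosh\beta\tau+\frac{\sinh\beta\tau}\beta\begin{pmatrix}\zeta/2&-i\Omega\\-i\Omega&-\zeta/2\end{pmatrix}\right],\tag{6}
$$

with $\zeta=\Gamma_N/2+i\delta$ and $\beta^2=\zeta^2/4-\Omega^2$.

In the stationary state $\rho_N$ of Eq. (5), the same flux $J$ leaves every level $1\le n\le N$. Substitution verifies that the nonzero elements are

$$
\begin{aligned}
&p_{\pm\sqrt n}=\frac{J(1\mp m_n)}{2\Gamma_n},\qquad m_n=\prod_{k=n}^{N-1}\frac{2\kappa\sqrt{k(k+1)}}{\Gamma_{k+1}},\qquad m_N=1,\\
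&p_0=p_T\Big(1+\frac{|\zeta|^2}{\Omega^2}\Big),\qquad(\rho_N)_{T0}=(\rho_N)_{0T}^*=-p_T\frac{\delta+i\Gamma_N/2}\Omega,\\
&J^{-1}=\sum_{n=1}^{N-1}\Gamma_n^{-1}+\Gamma_N^{-1}\Big(2+\frac{|\zeta|^2}{\Omega^2}\Big).
\end{aligned}\tag{7}
$$

The photon number is $\bar n=J\sum_{n=1}^N(n-\frac12)/\Gamma_n$. For $\gamma=0$ this equals $NJ/(2\kappa)$.

The transformation that produces $H_N$ also turns the measured field into $b+\eta c$. The real matrix $c$ either preserves the level or lowers it by two. With $u=u_0$ and $x\ne0$,

$$
\begin{aligned}
c_{00}&=\frac{\sqrt N}{N-1},\qquad c_{xx}=\sqrt N\left[\frac{1+ux}{(1+2ux)^2-u^4}-1\right],\\
c_{-x,x}&=\frac{x-u}{u^2(2x-u)^2-1},\\
c_{yx}&=-\frac{\xi_y\operatorname{sgn}(x)\sqrt{x^2-1}}{(u^2-2uy-1)(u^2+2ux+1)}\qquad(y^2=x^2-2).
\end{aligned}\tag{8}
$$

Here $\xi_0=\sqrt2$, and $\xi_y=1$ otherwise. In particular $c_{TT}=-\sqrt N$.

**Reduction theorem.** *Take the limit (4), and let $\rho_{\rm ss}$ be any stationary state of Eq. (1). The mean field, the photon number and the traces in Eqs. (9), (11) and (13) below are given, with absolute error $O(\eta^2)$, by the replacements*

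$$\rho_{\rm ss}\to\rho_N,\qquad e^{\mathcal L\tau}\to\Phi_\tau,\qquad a\to b+\eta c.$$

*For $\gamma=0$, the no-count propagator is replaced by $X\mapsto VXV^\dagger$. The error is uniform on any fixed bounded interval of $\kappa\tau$.*

The proof is in Appendix B. In applying it we use a selection rule. Assign to $|x\rangle\langle y|$ the *charge* $x^2-y^2$. Modulo $N$, the state $\rho_N$ has charge zero and both propagators conserve charge. A trace therefore vanishes unless the charges of its operators sum to a multiple of $N$.

For $N=2$, the quantities $g\eta^2c_{xx}$ reproduce the four level shifts quoted in Ref. [7]. Equations (2) and (7) reproduce its Rabi frequency and populations.

Energy balance gives an independent check. For $\gamma=0$, Eq. (1) requires $\varepsilon\operatorname{Im}\langle a\rangle_{\rm ss}=-\kappa\langle a^\dagger a\rangle_{\rm ss}$. At $N=2$ we have $c_{0T}=4\sqrt2$, so $\varepsilon\eta c_{0T}\operatorname{Im}(\rho_N)_{T0}=-J=-\kappa\bar n$, as required.

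## III. Particle aspect: waiting times at any order

Take $\gamma=0$ and unit detection efficiency. With $\bar{\mathcal L}=\mathcal L-2\kappa\,a\cdot a^\dagger$, the waiting-time distribution is [12]

$$
w(\tau)=2\kappa\operatorname{tr}[a^\dagger a\,e^{\bar{\mathcal L}\tau}(a\rho_{\rm ss}a^\dagger)]/\langle a^\dagger a\rangle_{\rm ss}.\tag{9}
$$

The selection rule removes the first-order terms, and Appendix C gives

$$
w(\tau)=\frac1N\left\{\Gamma_N|V_{T0}(\tau)|^2+\sum_{n=1}^{N-1}\Gamma_ne^{-\Gamma_n\tau}\left[1+\frac{\cos\nu_n\tau}{4n^2-1}\right]\right\}+O(\kappa\eta^2),\tag{10}
$$

where $\nu_n=E_{\sqrt n}-E_{-\sqrt n}\simeq2\sqrt n\,g$. One interval in $N$ is spent waiting for a new cascade. Each of the others carries the beat of one doublet, with visibility $1/(4n^2-1)$.

For $N=2$ and $\delta=0$, the beat term agrees with Ref. [7]. The Rabi term of $w$ becomes

$$\frac{24\kappa\Omega^2e^{-3\kappa\tau/2}}{9\kappa^2-16\Omega^2}\sinh^2\!\Big(\frac\tau4\sqrt{9\kappa^2-16\Omega^2}\Big).$$

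Its prefactor and square root differ from those printed there. The present form integrates to $1/2$, as normalization requires.

## IV. Wave aspect: the loss of squeezing beyond two photons

The normal-ordered autocorrelation $R_\theta(\tau)$ of the fluctuations of $A_\theta=\frac12(ae^{-i\theta}+a^\dagger e^{i\theta})$ involves

$$
C_1(\tau)=\operatorname{tr}[a\,e^{\mathcal L\tau}(\rho_{\rm ss}a^\dagger)],\qquad C_2(\tau)=\operatorname{tr}[a\,e^{\mathcal L\tau}(a\rho_{\rm ss})].\tag{11}
$$

Since $\langle a\rangle_{\rm ss}=O(\eta)$, we have $2R_\theta=\operatorname{Re}[C_1+e^{-2i\theta}C_2]+O(\eta^2)$.

The leading term of $C_2$ has charge $-2$, and its first-order terms have charges $-1$ and $-3$. Hence $C_2=O(\eta)$ for $N=3$, and $C_2=O(\eta^2)$ for $N\ge4$. For $N=2$,

$$
C_2=\sum_{x=\pm1}\frac{\sqrt2-x}{2\sqrt2}\Big[V_{xx}(\rho_NV^\dagger)_{T0}+p_xV_{xx}^*V_{T0}\Big]+O(\eta^2).\tag{12}
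$$

Consider the spectrum of squeezing at any fixed resolution, that is, at fixed $\kappa\tau_m$:

$$\mathcal S^\theta(\omega)=4\kappa\int_0^{\tau_m}(1-\tau/\tau_m)R_\theta(\tau)\cos\omega\tau\,d\tau .$$

The first-order coherence function $C_1$ is positive definite, so its contribution is nonnegative. Any negative part of $\mathcal S^\theta$ is therefore $O(\eta)$ for $N=3$ and $O(\eta^2)$ for $N\ge4$.

## V. Waves sampled before and after a particle

The homodyne current averaged over triggers is proportional to the conditional amplitude

$$\mathcal A_\theta(\tau)=\operatorname{Re}[e^{-i\theta}G(\tau)]/\langle a^\dagger a\rangle_{\rm ss}.$$

Dividing by $\langle A_\theta\rangle_{\rm ss}$ gives the usual $h_\theta(\tau)$. For $\tau\ge0$ the two halves are [3,9]

$$
G(\tau)=\operatorname{tr}[a\,e^{\mathcal L\tau}(a\rho_{\rm ss}a^\dagger)],\qquad G(-\tau)=\operatorname{tr}[a^\dagger a\,e^{\mathcal L\tau}(a\rho_{\rm ss})].\tag{13}
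$$

The zeroth-order terms have charge $-1$ and vanish. This is why the minimal models give no signal. The reduction theorem yields

$$
\boxed{\begin{aligned}
G(\tau)&=\eta\operatorname{tr}[c\,\Phi_\tau(b\rho_Nb^\dagger)]+\eta\operatorname{tr}[bV(c\rho_Nb^\dagger+b\rho_Nc^\dagger)V^\dagger]+O(\eta^2),\\
G(-\tau)&=\eta\operatorname{tr}[b^\dagger b\,\Phi_\tau(c\rho_N)]+\eta\operatorname{tr}[(c^\dagger b+b^\dagger c)Vb\rho_NV^\dagger]+O(\eta^2).
\end{aligned}}\tag{14}
$$

Each trace is a finite sum of the quantities in Eqs. (6)–(8) and Appendix C.

In each line, the first trace contains the slow evolution and the doublet beats. The second oscillates at detunings of single-photon transitions from the drive. For $N=2$ these include $g(1-1/\sqrt2)$, the intermediate timescale seen numerically in Ref. [7].

The two groups of frequencies never coincide. In units of $g$, the limiting frequencies of the first trace are algebraic integers. Those of the second differ from algebraic integers by $\pm1/\sqrt N$, which is not an algebraic integer for $N\ge2$.

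**A beat confined to negative delays.** The operator $b\rho_Nb^\dagger$ is supported on levels below $N$. At order $\eta$, the beat $\nu_N\simeq2\sqrt Ng$ is therefore absent after the trigger.

In contrast, $c\rho_N$ reaches the upper state $|\sqrt N\rangle$, through the element $c_{\sqrt N,T}=-N^{3/2}/(3N+1)$. Since $(b^\dagger b)_{-x,x}=1/2$, the function $G(-\tau)$ contains

$$
-\frac{\eta N^{3/2}}{2(3N+1)}\,e^{-iE_{\sqrt N}\tau-\Gamma_N\tau/2}\,(\rho_NV^\dagger)_{TT}.\tag{15}
$$

No term oscillates at the opposite frequency, because $\rho_N|\sqrt N\rangle=0$. The beat thus appears in every quadrature, with the same amplitude near zero delay:

$$
B=\frac{\eta N^{3/2}}{2(3N+1)}\frac{p_T}{\bar n},\qquad B\big|_{\gamma=0}=\frac{\eta\sqrt N}{(2N-1)(3N+1)}.
$$

This amplitude is independent of $\Omega/\kappa$ and $\delta/\kappa$.

To bound the asymmetry, multiply $\mathcal A_\theta(\tau)-\mathcal A_\theta(-\tau)$ by $e^{iE_{\sqrt N}\tau}$ and average over $0<\tau<(g\kappa)^{-1/2}$. Every other component has a frequency mismatch of order $g$ and an envelope varying at a rate of order $\kappa$. Integration by parts shows that it contributes $o(\eta)$. Consequently

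$$
\sup_{0<\tau<1/\kappa}|\mathcal A_\theta(\tau)-\mathcal A_\theta(-\tau)|\ge B/2-o(\eta).\tag{16}
$$

*For sufficiently small $\eta$, the correlation is time-asymmetric at every local-oscillator phase, for every choice of the fixed parameters in (4).*

**A step at the trigger.** The asymmetry also survives in a detector too slow to resolve the beats. Let $\overline{\mathcal A}_\theta^{\,\pm}$ be the average of $\mathcal A_\theta(\pm\tau)$ over $0<\tau<\tau_w$, where $g^{-1}\ll\tau_w\ll\kappa^{-1}$. Only the slow part $G_s$ of Eq. (14) remains, and

$$
G_s(0^+)=\eta\sum_{x,y}b_{yx}^2\,p_x\,c_{yy},\qquad G_s(0^-)=\eta\sum_{x,y}b_{yx}^2\,p_x\,c_{xx}.\tag{17}
$$

The $0$–$T$ coherence does not enter, because $b|0\rangle=0$ and $c_{T0}=0$.

For $\gamma=0$, the quantity $2\kappa b_{yx}^2p_x$ is the flux from $x$ to $y$. Inflow equals outflow at every intermediate state, so the difference telescopes:

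$$2\kappa[G_s(0^+)-G_s(0^-)]=\eta J(c_{00}-c_{TT}).$$

Dividing by $2\kappa\bar n=NJ$ gives

$$
\boxed{\overline{\mathcal A}_\theta^{\,+}-\overline{\mathcal A}_\theta^{\,-}=\frac\varepsilon g\left[\frac{\sqrt N}{N-1}\cos\theta+O\Big(\eta+\kappa\tau_w+\frac1{g\tau_w}\Big)\right].}\tag{18}
$$

The saturation and the detuning have cancelled. By Eq. (3), the in-phase step equals $-\frac12\partial\Delta/\partial\varepsilon$ along the resonance, so it measures the differential Stark shift of the multiphoton transition. The full function $G$ is continuous at zero delay, where its fast terms compensate the step.

For example, at $N=2$ and $\theta=0$ the slow amplitude passes from $-\frac{59}{21}\sqrt2\,\eta$ to $-\frac{38}{21}\sqrt2\,\eta$.

For $\gamma>0$, Eq. (17) gives the step for cavity triggers. If cavity and sideways photons both trigger with equal efficiency, the weights become the full rates of Eq. (5). The sum then telescopes again, and Eq. (18) holds unchanged.

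**A one-sided slow signal.** For $N\ge3$ we have $c_{0T}=0$, so $G_s(\tau)$ is real for $\tau>0$. At order $\eta$, the quadrature $\theta=\pi/2$ has no slow signal after the trigger.

Before the trigger, the anti-Hermitian slow part of $c\rho_N$ contributes. It equals $\frac12(c_{TT}-c_{00})[|T\rangle\langle T|,\rho_N]$. Differentiating $\mathcal L_N\rho_N=0$ with respect to $\delta$ gives $-i[|T\rangle\langle T|,\rho_N]=-\mathcal L_N\partial_\delta\rho_N$. The leading-order signal therefore has area

$$
\int_0^\infty\operatorname{Im}G_s(-\tau)\,d\tau=-\frac{\eta N^{3/2}}{2(N-1)}\frac{\partial\bar n}{\partial\delta},\tag{19}
$$

which is nonzero whenever $\delta\ne0$.

## VI. Conclusion

Equation (14) gives the wave-particle correlation for every multiphoton JC resonance. It proves, in the strong-coupling limit, the asymmetry found numerically in Refs. [7–9]. It also predicts a beat that occurs only before the trigger and a step fixed by the Stark shift.

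These results concern ensemble averages and are asymptotic at fixed $N$. We have not evaluated the constants in the error terms, so their size at a given finite $g/\kappa$ remains to be determined.

## Appendix A: Derivation of the effective Hamiltonian and the dressed field

*Displacement.* The substitution $a=b+\alpha$, with $\alpha=-\varepsilon/(ug-i\kappa)$, moves the drive to the atom [13]. After a common phase rotation of $b$ and $\sigma$, the dissipators are $2\kappa\mathcal D[b]+\gamma\mathcal D[\sigma]$ and

$$
H/g=K+\lambda(\sigma+\sigma^\dagger),\qquad K=u\hat n+b^\dagger\sigma+b\sigma^\dagger,\qquad\hat n=b^\dagger b+\sigma^\dagger\sigma.
$$

Here $\lambda=-|\alpha|$, and $a=e^{i\varphi}(b+\lambda)$ with $\varphi=O(\eta^N)$. The perturbation is now bounded. The eigenvalues of $K$ are $e_x=ux^2+x$.

*Resonances.* At $u=u_0$, distinct states are degenerate exactly when $x+y=-\sqrt N$. There are three cases:

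1. The pair $(0,T)$.
2. Pairs with $x=\sqrt n>0$. Their levels differ by $N+2\sqrt{nN}>N+1$.
3. *Accidental* pairs $x=-\sqrt n$, $y=-\sqrt m$, with $0<n<m<N$.

In the third case put $k=m-n$. Then $k/\sqrt N=\sqrt m-\sqrt n$ is an algebraic integer, so $N$ divides $k^2$. Since $k<N$, and $N=4$ has no such pair, we have $k\ge3$. Equality requires $N=9$.

For nondegenerate pairs whose levels differ by $q\le N+1$, the gaps are bounded below uniformly for $u$ near $u_0$. Indeed, at high levels they tend to $qu$ on the same branch and diverge on opposite branches.

*Normal form.* We use a Schrieffer-Wolff transformation [14], $U=e^S$ with $S=\sum_{j=1}^{N+1}\lambda^jS_j$. Let $Z_j$ be the coefficient of $\lambda^j$ in $UHU^\dagger/g$ before $S_j$ is included. Set

$$(S_j)_{yx}=(Z_j)_{yx}/(e_y-e_x)$$

for pairs that are nondegenerate at $u_0$, and zero otherwise.

By induction, $Z_j$, $S_j$ and $[S_j,K]$ are bounded and change the level by $j,j-2,\dots,-j$. The transformed Hamiltonian thus consists of a diagonal part, the couplings within pairs of cases 1 and 3, and a bounded remainder $O(g\eta^{N+2})=O(\kappa\eta^2)$.

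*Dressed operators.* Let $b_1=[S_1,b]$ and $\sigma_1=[S_1,\sigma]$. Write $d_x^\pm=u^2\pm(2ux+1)$. Summing over the two intermediate branches gives, for $x\ne0$,

$$
\begin{aligned}
(\sigma_1)_{xx}&=\frac{x+u}{2d_x^+}+\frac{x-u}{2d_x^-}=\frac{u(1+ux)}{(1+2ux)^2-u^4}\equiv s_x,\\
(\sigma_1)_{-x,x}&=\frac{x-u}2\Big(\frac1{d_{-x}^+}+\frac1{d_x^-}\Big),\\
(\sigma_1)_{yx}&=\frac{\xi_y}2\operatorname{sgn}(x)\sqrt{x^2-1}\Big(\frac1{d_y^-}+\frac1{d_x^+}\Big)\qquad(y^2=x^2-2).
\end{aligned}
$$

For the ground state, $(\sigma_1)_{00}=u/(1-u^2)\equiv s_0$.

At first order, the identity $[b,H/g]=ub+\sigma$ reads $(e_x-e_y-u)(b_1)_{yx}=(\sigma_1)_{yx}$. Equation (8) follows, with $c=-\sqrt N(1+b_1)$ evaluated at $u_0$.

The second-order level shifts are $g\lambda^2s_x$, and $s_T=0$ at $u_0$. The derivative of $E_T-E_0$ with respect to $u$ is $gN+O(g\eta^2)$. Hence $E_T-E_0=\delta$ has a unique nearby solution, which is Eq. (3). In particular $\lambda=-\sqrt N\eta+O(\eta^3)$.

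*Accidental pairs.* For such a pair, $1+2u_0y=-(1+2u_0x)=-k/N$. Its diagonal splitting is

$$
g\eta^2k\sqrt N\left[\frac1{N-1}-\frac N{k^2-1}\right]+O(g\eta^4).
$$

The bracket never vanishes, because $N^2-N+1$ lies strictly between consecutive squares. The coupling is $O(g\eta^k)$, so a rotation through $O(\eta^{k-2})$ diagonalizes the pair.

We include these rotations in $U$ and define $E_x$ as the resulting diagonal entries, measured from $E_0$. The rotations are $O(\eta^2)$ unless $N=9$. In that case they add a first-order term of charge $\pm3$.

*Rabi frequency.* The order-$\lambda^N$ coupling of $|0\rangle$ to $|T\rangle$ involves only raising steps, and equals $g\lambda^N\langle T|\sigma^\dagger(-K^{-1}\sigma^\dagger)^{N-1}|0\rangle$ at $u_0$. For $0<n<N$,

$$\langle n,-|(-K^{-1})|n-1,+\rangle=-\frac N{\sqrt n\,(N-n)}.$$

Multiplying these factors and $\langle T|N-1,+\rangle=-1/\sqrt2$ gives Eq. (2). The correction is $O(g\eta^{N+2})$ and joins the remainder.

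## Appendix B: Proof of the reduction theorem

Put $\Lambda=\hat n+1$. Constants $C$ are independent of $\eta$. For an operator with polynomial growth, $X=O(\eta^k)$ means $\|\Lambda^qX\Lambda^{-q-r}\|=O(\eta^k)$ for all $q$ and some fixed $r$. For states we use the weighted norms $\|\Lambda^qX\Lambda^q\|_1$. Since $S$ is bounded and changes the level by a bounded amount, $\Lambda^qU^{\pm1}\Lambda^{-q}$ is uniformly bounded.

*Step 1: moments.* Let $F=(H/g+C_0)^p$, with $p$ a positive integer and $C_0$ large. Then $F=u^p(b^\dagger b)^p$ plus a polynomial of degree at most $2p-1$ in $b,b^\dagger$, with bounded atomic coefficients. Thus $F+C$ is comparable to $\Lambda^p$.

The operator $F$ commutes with $H$. Cavity damping multiplies $b^{\dagger j}b^l$ by $-\kappa(j+l)$, and atomic damping annihilates the leading term. Therefore

$$
\mathcal L^\dagger F\le-\kappa F+C\kappa,\qquad e^{\mathcal L^\dagger t}F\le e^{-\kappa t}F+C.\tag{B1}
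$$

This Lyapunov estimate gives a stationary state by compactness [15]. States with finite moments are dense and the evolution is a contraction, so every stationary state obeys $\operatorname{tr}(\rho_{\rm ss}\Lambda^p)\le C_p$.

If $\pm A\le C\Lambda$, positivity and Eq. (B1) also give

$$
|\operatorname{tr}[A\,e^{\mathcal Lt}X]|\le C\|\Lambda^{1/2}X\Lambda^{1/2}\|_1.\tag{B2}
$$

This covers both quadratures and both intensities. It also holds for $\bar{\mathcal L}$, because the expansion in counts gives $e^{\bar{\mathcal L}^\dagger t}F\le e^{\mathcal L^\dagger t}F$.

*Step 2: high levels.* Primes denote conjugation by $U$. Taylor expansion gives

$$
\mathcal L'=-i[H_N,\cdot\,]+\kappa\sum_{j=0}^3\eta^j\mathcal D_j+O(\kappa\eta^4),
$$

where $\kappa\mathcal D_0=2\kappa\mathcal D[b]+\gamma\mathcal D[\sigma]$. Each $\mathcal D_j$ has polynomially bounded coefficients and shifts levels by at most a fixed $d$. The Hamiltonian remainder is included in the terms of order $\kappa\eta^2$ and higher.

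For $m\ge N$ let $f=\Lambda^p\mathbf 1_{\hat n>m}$ and $t(m,p)=\operatorname{tr}(\rho'_{\rm ss}f)$. The operator $f$ commutes with $H_N$. Since $b^\dagger b\ge\hat n-1$,

$$\mathcal D_0^\dagger f\le-2(\hat n-1)\Lambda^{p-1}\mathbf 1_{\hat n>m}\le-f.$$

The other $\mathcal D_j^\dagger f$ are supported above level $m-d$. Stationarity then gives

$$t(m,p)\le C\eta\,t(m-d,p')+C\eta^4$$

for some $p'$. Four iterations, closed by Step 1, give $t(M,p)=O(\eta^4)$ for every $p$ and any fixed $M\ge N+4d$.

Let $P$ project onto levels up to $M$. By the Cauchy-Schwarz inequality, $\rho'_{\rm ss}-P\rho'_{\rm ss}P=O(\eta^2)$ in every weighted norm. The projector commutes with $H_N$, and the rest of $\mathcal L'$ is $O(\kappa)$. The compression $\mathcal L_M$ of $\mathcal L'$ to these levels therefore satisfies

$$
\mathcal L_M(P\rho'_{\rm ss}P)=O(\kappa\eta^2).\tag{B3}
$$

*Step 3: averaging.* The problem is now finite-dimensional, and we make the secular approximation [16] quantitative. Suppose first that $N\ne9$. Let $\mathcal K=-ig[K(u_0),\cdot\,]$, and call a term secular if it commutes with $\mathcal K$.

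The differences $x-y$ between adjacent levels are $\pm1$ and $\pm(\sqrt n\pm\sqrt{n-1})$ for $n\ge2$. These are all distinct, so secular jumps act only on populations. The secular part of $\kappa\mathcal D_0$ is then exactly the dissipator of Eq. (5).

Each term of $\mathcal D_1$ changes the charge by $\pm1$. In units of $g$ it shifts the frequency by $\pm1/\sqrt N$ plus an algebraic integer, which is never zero. Hence $\mathcal D_1$ has no secular part.

Choose $\mathcal Y=O(\kappa/g)=O(\eta^N)$ so that $[\mathcal K,\mathcal Y]$ cancels the nonsecular part of $\kappa(\mathcal D_0+\eta\mathcal D_1)$. On the retained levels $H_N-gK(u_0)=O(g\eta^2)$, so its commutator with $\mathcal Y$ contributes $O(\kappa\eta^2)$. Products of $\mathcal Y$ with dissipators are $O(\kappa^2/g)$. Hence

$$
\mathcal L_M(1+\mathcal Y)=(1+\mathcal Y)\mathcal L_N+O(\kappa\eta^2).\tag{B4}
$$

*Step 4: stationary state.* On traceless matrices, $\|\mathcal L_N^{-1}\|\le C/\kappa$. To see this, consider the two invariant sectors.

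On the slow elements, $\mathcal L_N/\kappa$ is independent of $\eta$. It generates a bounded semigroup with the unique stationary state (7), so its zero eigenvalue is simple.

Every other element has an index outside $\{0,T\}$ and receives no jumps. That sector contracts in Hilbert-Schmidt norm at a rate of at least $\kappa/2$, whatever its frequencies.

Equations (B3) and (B4), with Step 2, now give $\rho'_{\rm ss}=\rho_N+O(\eta^2)$ in every weighted norm.

*Step 5: propagation.* Each initial operator in the regression formulas, such as $a'\rho'_{\rm ss}a'^\dagger$, equals its stated replacement $X_0$ up to $O(\eta^2)$. Put $X(\tau)=(1+\mathcal Y)\Phi_\tau X_0$.

For $M$ large enough, $X(\tau)$ stays away from the cutoff. Equation (B4) then gives $\dot X-\mathcal L'X=O(\kappa\eta^2)$ in weighted norm, for the *untruncated* generator. Duhamel's formula and Eq. (B2) bound the error in the trace by $C\eta^2(1+\kappa\tau)$. Dropping $\mathcal Y$ and expanding the measured operator cost a further $O(\eta^2)$.

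Steps 3 and 5 apply equally to $\bar{\mathcal L}$, whose secular part at $\gamma=0$ generates $V\cdot V^\dagger$. They also apply to sideways triggers, with $\sigma\to\sigma+\lambda\sigma_1$.

*Step 6: the case $N=9$.* The extra rotation adds $O(\eta)$ terms to the operators and an $O(\kappa\eta)$ term to the secular generator. Each shifts the charge by $\pm3$. Retain them in Steps 3–5 and expand the stationary state and propagator to first order. The remainder is $O(\eta^2)$ on bounded intervals of $\kappa\tau$.

The traces in the theorem have zeroth-order charge $0$, $-1$ or $-2$. A shift by $\pm3$ makes none of these a multiple of $9$, so the extra terms vanish. ∎

## Appendix C: Derivation of the slow propagator and the waiting-time distribution

Let $X$ be a slow operator supported on the states populated in Eq. (7). Let $P_n$ be the sum of its diagonal elements in level $n$, and $Q_n$ the lower element minus the upper one. With $P_N=Q_N=X_{TT}$, Eq. (5) gives, for $0<n<N$,

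$$
\dot P_n=-\Gamma_nP_n+\Gamma_{n+1}P_{n+1},\qquad\dot Q_n=-\Gamma_nQ_n+2\kappa\sqrt{n(n+1)}\,Q_{n+1}.
$$

On the $0$–$T$ block,

$$
X(\tau)=VX(0)V^\dagger+\Gamma_1\int_0^\tau P_1(t)\,V(\tau-t)|0\rangle\langle0|V^\dagger(\tau-t)\,dt.
$$

Let $\tilde f(z)$ and $\tilde v(z)$ be the Laplace transforms of $\Gamma_N|V_{T0}|^2$ and $[VX(0)V^\dagger]_{TT}$. Both are rational by Eq. (6). With $\chi_n(z)=\prod_{j=1}^n\Gamma_j/(z+\Gamma_j)$, the equations close to give

$$
\tilde X_{TT}(z)=\frac{\tilde v+\Gamma_N^{-1}\tilde f\sum_{n=1}^{N-1}\chi_nP_n(0)}{1-\tilde f\chi_{N-1}}.
$$

The remaining slow elements follow by substitution.

For the waiting time, set $\gamma=0$. In each level $0\le n<N$, the operator $b\rho_Nb^\dagger$ has trace $J/(2\kappa)$. For $n\ge1$ its off-diagonal element is $J/(4\Gamma_{n+1})$, because $b_{\sqrt n,x}\,b_{-\sqrt n,x}=1/4$ whenever $x^2=n+1$.

Level $n\ge1$ therefore contributes

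$$
Je^{-\Gamma_n\tau}\left[\frac{2n-1}{4\kappa}+\frac{\cos\nu_n\tau}{4\Gamma_{n+1}}\right]
$$

to $\operatorname{tr}[b^\dagger b\,Vb\rho_Nb^\dagger V^\dagger]$. Level zero contributes $J(2N-1)|V_{T0}|^2/(4\kappa)$. Multiplying the sum by $2\kappa/\bar n=4\kappa^2/(NJ)$ gives Eq. (10).
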